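# Pairwise orthogonal strong starters in all large groups of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Feng, Liu and Sun recently proved Horton's conjecture that, with four exceptions, every nontrivial abelian group of odd order has a strong starter. We show that every sufficiently large group of odd order $n$, abelian or not, has $\log_2 n-O(\log\log n)$ pairwise orthogonal strong starters. In fact, every family of pairwise orthogonal starters below this size can be enlarged. We also show that the number of strong starters is $((2\mathrm e^{-3}+o(1))n)^{(n-1)/2}$, and that every partial strong starter with at most $n/1000$ pairs can be completed.

## 1. Introduction

Throughout, $G$ is a group of odd order $n$, so squaring is a bijection of $G$. The *class* of a pair $\{x,y\}$ of distinct elements is $\{x^{-1}y,y^{-1}x\}$. There are $(n-1)/2$ classes, and the pairs of one class are the $n$ distinct left translates of any one of them. A *starter* is a partition of $G\setminus\{1\}$ into pairs, one of each class.

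For a starter $S$ and a pair $e$, let $\chi_S(e)$ be the unique $g\in G$ with $e\in gS$. A starter $T$ is *orthogonal* to $S$ if the values $\chi_S(e)$, $e\in T$, are distinct and different from $1$. This relation is symmetric.

A starter is *strong* if it is orthogonal to the *patterned starter* $S_0=\{\{x,x^{-1}\}:x\ne1\}$. In an additive abelian group, $\chi_{S_0}(\{x,y\})=(x+y)/2$. So this is the usual condition that the sums of the pairs be distinct and nonzero.

### Previous results

Horton [7] constructed strong starters in abelian groups of order $n>5$ coprime to $6$. He conjectured that they exist in all nontrivial abelian groups of odd order except $\mathbb Z_3,\mathbb Z_5,\mathbb Z_9$ and $\mathbb Z_3^2$. Wang, Feng, Liu and Sun [15] proved this conjecture. It yields three pairwise orthogonal starters $S_0,S,-S$. To my knowledge, three is the best previous bound valid for all large abelian groups of odd order, or even for all large cyclic ones.

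More is known for special groups. If $q=2^st+1$ is an odd prime power with $t$ odd, the additive group of $\mathbb F_q$ has $t$ pairwise orthogonal starters (Dinitz [2]), and [7] contains a product construction. For groups that need not be abelian, Neumaier [12] constructed the closely related skew Room maps when the order is coprime to $30$.

### New results

Put
$$K(n)=\lfloor\log_2 n-200\log_2\ln n\rfloor .$$
Below, $n_0$ is an absolute constant. All asymptotic estimates are uniform in the group, the given starters and $k$.

**Theorem 1.** *Let $G$ be any group of odd order $n\ge n_0$, and let $1\le k\le K(n)$. For any $k$ pairwise orthogonal starters in $G$, there is a starter orthogonal to all of them. The number of such starters is at least*
$$\left((1-o(1))\,\mathrm e^{-2}(2/\mathrm e)^k\,n\right)^{(n-1)/2}.$$
*In particular, $G$ has $K(n)$ pairwise orthogonal strong starters.*

For large groups, the main theorem of [15] is the existence statement in the special case where $G$ is abelian, $k=1$, and the given starter is $S_0$. By the standard starter construction, Theorem 1 also gives cyclic Room $d$-cubes of every sufficiently large odd side, for every fixed $d$. The result of [15] gives this for $d\le3$.

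For $k=1$ the count is sharp.

**Theorem 2.** *For every starter $S$ in a group of odd order $n$, the number of starters orthogonal to $S$ is*
$$\left((2\mathrm e^{-3}+o(1))\,n\right)^{(n-1)/2}.$$
*In particular, this is the number of strong starters.*

A *partial strong starter* is a set of disjoint pairs in $G\setminus\{1\}$ with distinct classes and with distinct nonidentity values of $\chi_{S_0}$. For a subgroup $H$ of an abelian group $G$, a *strong frame starter* in $G\setminus H$ is a partition of $G\setminus H$ into pairs whose differences cover $G\setminus H$ and whose sums are distinct and outside $H$. See [14] for a survey.

**Theorem 3.** *Let $G$ have odd order $n\ge n_0$.*

*(a) Every partial strong starter with at most $n/1000$ pairs extends to a strong starter.*

*(b) If $G$ is abelian and $H$ has index at least $300$, there is a strong frame starter in $G\setminus H$.*

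The proofs do not use [15]. The constant $n_0$ is very large and is not computed, so small abelian groups still require [15]. For many finite fields, the bound of [2] exceeds $K(n)$. The point of Theorem 1 is that it applies to every large group and every initial family.

### Method and tools

We use the absorption method of Rödl, Ruciński and Szemerédi, in Montgomery's distributive form [10]. Müyesser and Pokrovskiy [11] applied this method in groups. We also use the ideas of regularity boosting [5], matching with reserves [1], counting by a random greedy process [8], and entropy counting [9, 13].

Two ingredients are particular to this problem. One is a ten-edge switcher that works in every group of odd order. The other is a version of the greedy process that remains accurate when $k$ is almost $\log_2 n$.

Besides the Azuma and bounded differences inequalities, we quote three results.

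**Template lemma** (Montgomery [10]). For every large $\nu$, there is a bipartite graph of maximum degree at most $100$ with parts $X$ and $Y\sqcup Z$, where $|X|=3\nu$ and $|Y|=|Z|=2\nu$, having the following property. For every $Z'\subseteq Z$ of size $\nu$, there is a perfect matching between $X$ and $Y\cup Z'$.

**Haxell's theorem** [6]. If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into nonempty sets of size at least $2\Delta$, then some independent set contains one vertex from each part.

**Freedman's inequality** [3]. Suppose a martingale starts at $0$, has increments bounded by $J$ in absolute value, and has total conditional variance at most $V$. The probability that its absolute value ever reaches $\delta$ is at most $2\exp(-\delta^2/(2V+2J\delta))$.

## 2. A rainbow matching theorem

Let $\Gamma$ be the 3-uniform hypergraph whose vertices are the *points* (members of $G$) and the classes. Each pair of points, together with its class, forms an edge, which we identify with the pair. Points have degree $n-1$, and classes have degree $n$. Two points lie in exactly one edge, a point and a class lie in exactly two, and two classes lie in none.

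A vertex set or subhypergraph is *balanced* if it has twice as many points as classes.

A *$k$-colouring* gives each edge one colour from each of $k$ disjoint palettes. We ignore unused colours, and refer to both vertices and colours as *items*. For an edge $e$, let $\hat e$ consist of its three vertices and its $k$ colours. We require:

* **(C1)** Each colour appears on at most $n/2$ edges.
* **(C2)** Any two distinct items lie together in $\hat e$ for at most two edges $e$.

A set of edges is a *rainbow matching* if the sets $\hat e$ are pairwise disjoint.

**Theorem 4.** *Let $n\ge n_0$, $1\le k\le K(n)$ and $0\le\eta\le1/(100k)$. Fix a $k$-colouring of $\Gamma$ satisfying (C1) and (C2). Then every nonempty balanced subhypergraph $\Gamma_0$ of minimum degree at least $(1-\eta)n$ has a rainbow perfect matching.*

*If also $\eta\le(\ln n)^{-2}$ and $\Gamma_0$ has $m_0$ classes, the number of these matchings is at least*
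$$\mathrm e^{-o(n)}\left(\mathrm e^{-2}(2/\mathrm e)^k n\right)^{m_0}.$$

**Proof of Theorem 1 from Theorem 4.** Let $S_1,\dots,S_k$ be pairwise orthogonal. Give $e$ the colours $(j,\chi_{S_j}(e))$ for $1\le j\le k$. The pairs of colour $(j,g)$ form $gS_j$. They are $(n-1)/2$ disjoint pairs with distinct classes.

If $i\ne j$ and $e\in gS_i\cap g'S_j$, then $g^{-1}e\in S_i$ and $\chi_{S_j}(g^{-1}e)=g^{-1}g'$. By orthogonality there is at most one such $e$. Hence (C1) and (C2) hold.

Form $\Gamma_0$ by deleting the point $1$ and all edges of $S_1\cup\dots\cup S_k$. It is balanced and has minimum degree at least $n-k-2$. Its rainbow perfect matchings are exactly the starters orthogonal to every $S_j$, so Theorem 4 applies with $\eta=(k+2)/n$. For the last assertion, start from $S_0$ and extend the family $K(n)$ times. ∎

**Proof of Theorem 3 from Theorem 4.** Use the 1-colouring $\chi_{S_0}$ and $\eta=1/100$.

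For (a), suppose $s\le n/1000$ pairs are given. Delete their points and classes, the point $1$, and all edges whose colour is $1$ or already used. This excludes $4s+2$ items. By (C2), the remaining balanced hypergraph has minimum degree at least $n-8s-5\ge0.99n$.

For (b), keep the points and classes outside $H$, and the pairs $\{x,y\}$ with $x,y,x-y,x+y\notin H$. This hypergraph is balanced and has minimum degree at least $n-3|H|\ge0.99n$. ∎

Sections 3–6 prove Theorem 4. We assume that $n$ is large and set
$$L=\ln n,\quad r=k+3,\quad \rho=L^{-3},\quad \tau=L^{-8},\quad \ell=\lfloor\tau n\rfloor,\quad \gamma=\eta+L^{-3/2}.$$
Then
$$r\le2L,\qquad k\gamma\le0.011,\qquad 2^k\le nL^{-200}.\tag{1}$$
The degree condition implies that $\Gamma_0$ has at least $(1-\eta)n$ points.

## 3. The absorber

Let $N$ be a nonempty set of vertices of one type, that is, all points or all classes. A *selector* for $N$ is a vertex set $W$, disjoint from $N$, such that for every $y\in N$ the set $W\cup\{y\}$ is the vertex set of a rainbow matching in $\Gamma_0$. When $|N|=2$, we call it a *switcher*.

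Define the midpoint
$$\mu(y,z)=y\,(y^{-1}z)^{1/2}.$$
If $z=yg^2$, then $\mu(y,z)=yg=\mu(z,y)$. Thus $\mu$ is symmetric and is a bijection in each argument. For $y\neq z$, the pairs $\{y,\mu(y,z)\}$ and $\{\mu(y,z),z\}$ have the same class.

**Lemma 5.** *Let $B$ be a set of $O(n/L^2)$ items containing distinct points $x,x'$ of $\Gamma_0$. Choose $a,b,u,v\in G$ independently and uniformly. Let $e_1,\dots,e_{10}$ be the consecutive pairs in the sequence*
$$x,\ \ xa,\ \ xb,\ \ \mu(xb,u),\ \ u,\ \ \mu(u,v),\ \ v,\ \ \mu(v,x'b),\ \ x'b,\ \ x'a,\ \ x'.$$
*With probability at least $1/2$, all of the following hold:*

1. *The eleven points are distinct.*
2. *Every $e_i$ is an edge of $\Gamma_0$, and $B\cap\bigcup_i\hat e_i=\{x,x'\}$.*
3. *The odd-numbered edges form a rainbow matching, and so do the even-numbered edges.*

*On this event, the vertices of these edges other than $x,x'$ form a switcher for $\{x,x'\}$. Conditional on this event, any given colour appears on some $e_i$ with probability $O(1/n)$.*

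**Proof.** Each term of the sequence is a bijective function of each variable occurring in it, when the other variables are fixed. So two terms involving different sets of variables coincide with probability $1/n$. The remaining pairs of terms are $(x,x')$, $(xa,x'a)$ and $(xb,x'b)$, which never coincide. Hence property 1 fails with probability $O(1/n)$.

Each of $e_1,e_{10}$ has one fixed endpoint and one uniform endpoint. For every other $e_i$, the ordered pair of endpoints is uniform on $G^2$. Therefore the probability that some $e_i$ is not an edge of $\Gamma_0$ is at most
$$2\eta+8\bigl(1-(1-\eta)^2\bigr)\le0.18.$$
Every item lies in at most $n$ sets $\hat e$. Together with (C2), this shows that any given item other than $x,x'$ lies in a given $\hat e_i$ with probability at most $2/n$. So property 2 fails with probability at most $0.18+o(1)$.

For property 3, consider two odd-numbered edges. We can name them $e,f$ so that some variable occurs in exactly one endpoint of $e$ and does not occur in $f$. The table covers all ten cases.

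| $e$ | $f$ | variable |
|---|---|---|
| $e_1$ or $e_9$ | $e_3$, $e_5$ or $e_7$ | $a$ |
| $e_9$ | $e_1$ | $b$ |
| $e_3$ | $e_7$ | $u$ |
| $e_5$ | $e_3$ | $v$ |
| $e_7$ | $e_5$ | $b$ |

Condition on the other three variables. This fixes $f$ and one endpoint $z$ of $e$, while the other endpoint of $e$ is uniform. If property 1 is to hold, $f$ must be an edge not containing $z$. By (C2), at most $2r$ edges $e$ through $z$ then satisfy $\hat e\cap\hat f\ne\emptyset$.

Interchanging $x$ with $x'$ and $u$ with $v$ reverses the sequence, so the same argument applies to the even-numbered edges. Thus property 1 holds and property 3 fails with probability $O(r/n)$. The total failure probability is less than $1/2$. The statement about colours now follows from the bound $2/n$ above.

Finally, the two edges in each of
$$(e_1,e_{10}),\quad(e_9,e_2),\quad(e_3,e_4),\quad(e_5,e_6),\quad(e_7,e_8)$$
have the same class. So the two matchings cover the same five classes and the same nine inner points. The odd matching also covers $x$, and the even matching also covers $x'$. ∎

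**Lemma 6.** *There are vertex sets $R\subseteq A\subseteq V(\Gamma_0)$ and a set $C$ of colours such that $A$ is balanced, $|A|+|C|=O(n/L^2)$, and the following hold.*

* **(A1)** *If $U\subseteq R$ consists of $4\ell$ points and $2\ell$ classes, then $A\setminus U$ is the vertex set of a rainbow matching in $\Gamma_0$ with all colours in $C$.*
* **(A2)** *Every vertex $v$ of $\Gamma_0$ lies in at least $\rho^2n/2$ edges of $\Gamma_0$ whose other two vertices lie in $R$ and which have no colour in $C$.*

**Proof.** *The set $R$.* Include each vertex of $\Gamma_0$ in $R$ independently with probability $\rho$. Let $E_v$ be the set of edges of $\Gamma_0$ through $v$ whose other two vertices lie in $R$. Changing the status of one vertex changes $|E_v|$ by at most $2$. By the bounded differences inequality, we can fix $R$ so that it has between $\rho n/3$ and $2\rho n$ vertices of each type, and
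$$0.9\rho^2n\le|E_v|\le1.1\rho^2n\qquad\text{for all }v.$$

*Templates.* Treat the two types separately. Let $R'$ be the part of $R$ of the given type. Put $j=4\ell$ for points and $j=2\ell$ for classes. Apply the template lemma with $\nu=|R'|-j\ge j$.

Delete all but $\nu+j$ vertices of $Z$, and identify those remaining with $R'$. Identify $Y$ with any $2\nu$ vertices of $\Gamma_0$ of the same type outside $R$. After any $j$ vertices of $R'$ are removed, this graph has a perfect matching. We will build a selector for the neighbourhood of each vertex of $X$, in both templates.

*Operations.* Maintain a set $B$ of blocked items, initially consisting of $R$ and the two sets $Y$. We use two operations.

* **(O1)** Given a vertex $y\in B$, choose uniformly an edge $e$ of $\Gamma_0$ with $\hat e\cap B=\{y\}$.
* **(O2)** Given distinct points $x,x'\in B$, choose a switcher as in Lemma 5, conditional on properties 1–3.

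After each operation, add all vertices and colours of the chosen edges to $B$. While $|B|=O(n/L^2)$, operation (O1) has at least $0.99n-2|B|\ge n/2$ choices. So both operations are possible. In either operation, each colour is added with conditional probability $O(1/n)$.

*Selectors.* Let $N=\{y_1,\dots,y_d\}\subseteq B$ consist of vertices of one type, with $d\le100$. Apply (O1) successively to obtain edges $\{y_i,y_i',y_i''\}$, labelled so that every $y_i'$ is a point. Then build switchers for $\{y_i',y_{i+1}'\}$ and for $\{y_i'',y_{i+1}''\}$, for $1\le i<d$.

These switchers, together with all the $y_i'$ and $y_i''$, form a selector for $N$. To cover $y_i$, use the edge $\{y_i,y_i',y_i''\}$. Let each switcher with index less than $i$ cover its first end, and each other switcher cover its second end.

If $N$ consists of classes, all the required switchers are for points, and (O2) supplies them. In particular, the case $d=2$ constructs a switcher for two classes. If $N$ consists of points, the $y_i''$ are classes, and we use the class switchers just described. Each selector therefore takes $O(1)$ operations.

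Build all the selectors in turn. There are $O(\rho n)$ operations, each adding at most $10r$ items, so $|B|=O(n/L^2)$ throughout. Let $A$ and $C$ be the vertices and colours in the final $B$. Different operations use disjoint sets of colours, and the selectors are disjoint from one another and from the initial $B$.

*Property (A1).* Remove $U$ from the templates and take a perfect matching in each. Let the selector belonging to each vertex of $X$ cover that vertex's partner. This covers exactly $A\setminus U$. Since $U$ and $A\setminus U$ are balanced, so is $A$.

*Property (A2).* Let $C_v$ be the set of colours on $E_v$, so that $|C_v|=O(k\rho^2n)$. Each operation adds at most $10k$ members of $C_v$ to $B$, and the conditional expectation of this number is $O(k\rho^2)$. By Azuma's inequality and a union bound, with probability $1-o(1)$,
$$|C\cap C_v|\le O(k\rho^3n)+n^{2/3}=o(\rho^2n)\qquad\text{for all }v.$$
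Each colour appears on at most two edges of $E_v$, so (A2) follows. ∎

Fix these sets. Obtain $\Gamma_1$ from $\Gamma_0$ by deleting $A$ and all edges with a colour in $C$. It is balanced, and by (C2) its minimum degree is at least $(1-\gamma)n$. Let $m$ be its number of classes. Then $0.49n\le m\le n/2$.

A *reserve edge* is an edge of $\Gamma_0$ with one vertex in $\Gamma_1$, two vertices in $R$, and no colour in $C$.

## 4. An almost uniform fractional matching

The *load* of a vertex under an edge weighting is the total weight of the edges containing it.

**Lemma 7.** *There is a weighting $w$ of the edges of $\Gamma_1$ such that every vertex has load $1$ and $|nw(e)-1|\le40\gamma$ for every edge $e$.*

**Proof.** Call $b:V(\Gamma_1)\to\mathbb R$ *admissible* if it has the same mean $\beta$ on points as on classes. Since $\Gamma_1$ is balanced, the load function of every real edge weighting is admissible.

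Given an admissible $b$, extend it to $V(\Gamma)$ with the value $\beta$, and put
$$w_b(e)=\frac1n\Bigl(\sum_{v\in e}b(v)-2\beta\Bigr).$$
Then $|w_b(e)|\le5\|b\|_\infty/n$. In the whole hypergraph $\Gamma$, a class $d$ has load $b(d)$, and a point $x$ has load $b(x)+(\beta-2b(x))/n$.

At each vertex of $\Gamma_1$, at most $\gamma n$ edges of $\Gamma$ are missing from $\Gamma_1$. Let $b'$ be $b$ minus the load of $w_b$ in $\Gamma_1$. Then $b'$ is admissible, and
$$\|b'\|_\infty\le(5\gamma+3/n)\|b\|_\infty\le6\gamma\|b\|_\infty.$$

Set $b_0=1$, $b_{i+1}=b_i'$ and $w=\sum_{i\ge0}w_{b_i}$. The loads telescope to $1$. Since $w_{b_0}=1/n$, we have $|nw(e)-1|\le5\sum_{i\ge1}(6\gamma)^i\le40\gamma$. ∎

## 5. The random greedy process

We select edges at random using the weights $w$. We also discard some colours, so that all live colours disappear at exactly the same rate. Errors in the rates then come only from the three vertices of an edge, and do not accumulate over its $k$ colours.

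Put $\lambda=\frac12+21\gamma$, $\delta=L^{-65}$ and $\zeta=L^{-170}$. For $0\le t\le1-\tau$, put
$$p=p(t)=1-t,\qquad q=q(t)=1-\lambda t,\qquad \varepsilon=\varepsilon(t)=\delta p^{-7}\le L^{-9}.$$
By (1), $q\ge1/4$ and $q^k\ge2^{-k}(1-42k\gamma)\ge2^{-k-1}$. Hence
$$\frac{2}{np^3q^k}\le4L^{-176}\le\zeta.\tag{2}$$

Time runs from $0$ to $1-\tau$ in steps of length $h=(1-\tau)n^{-5}$. Initially, the *live* items are the vertices of $\Gamma_1$ and the colours outside $C$. A set is live if all its items are live.

### Tracked quantities

We track the following weighted families. The first two kinds are indexed by edges, so repeated sets are allowed.

* **(F1)** For each item $z$: the sets $\hat e\setminus\{z\}$, where $e$ is an edge of $\Gamma_1$ with $z\in\hat e$. The weights are $w(e)$.
* **(F2)** For each item $z$: the sets $\hat e\setminus(R\cup\{z\})$, where $e$ is a reserve edge with $z\in\hat e$. The weights are $1/n$.
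* **(F3)** The singletons $\{d\}$, where $d$ is a class of $\Gamma_1$. The weights are $1/n$.

There are $O(n^3)$ families. In each family, the weights are at most $2/n$ and sum to at most $1$, and every item lies in at most two members. All members of a family have the same number $a\le3$ of vertices and the same number $b\le k$ of colours. For each family define
$$X(t)=\frac{\text{total weight of its live members at time }t}{p^aq^b}.$$

Write $X_z$ for the quantity associated with (F1). By Lemma 7 and (C1), $X_v(0)=1$ for each vertex $v$ of $\Gamma_1$, and $X_c(0)\le\lambda-\gamma$ for each colour $c$.

### One step

If some tracked quantity has $|X(t)-X(0)|>\varepsilon(t)$, the process *fails*, and all quantities are frozen. Otherwise, perform at most one of the following mutually exclusive actions.

* For each edge $e$ of $\Gamma_1$ with $\hat e$ live: with probability $hw(e)/(p^3q^k)$, *select* $e$ and kill all items of $\hat e$.
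* For each live colour $c$: with probability $h(\lambda-X_c(t))/q$, kill $c$ alone.

These probabilities are nonnegative because $\varepsilon<\gamma$. Their sum is $O(hkn^2)<1$. The selected edges form a rainbow matching.

In one step, a live colour dies with probability exactly $h\lambda/q$. A live vertex $v$ dies with probability $hX_v(t)/p=h(1\pm\varepsilon)/p$.

**Lemma 8.** *The process fails with probability $o(1)$.*

**Proof.** Fix a tracked family, and condition on a history up to time $t$ without failure. Put $\kappa=a/p+b\lambda/q$, so that $\kappa\le4/\tau$.

By (C2) and (2), two given live items both die in this step with probability at most $2h\zeta$. By the Bonferroni inequalities, each live member of the family therefore ceases to be live with probability
$$h\bigl(\kappa\pm(3\varepsilon/p+r^2\zeta)\bigr).$$
Meanwhile, the factor $p^{-a}q^{-b}$ is multiplied by $1+h\kappa+O(h^2/\tau^2)$. The terms $h\kappa$ cancel in the expected change of $X$. Since $X(t)\le2$ and $r^2\zeta+h/\tau^2=o(\delta)$, we obtain
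$$|\mathbb E\,\Delta X|\le2h(3\varepsilon/p+r^2\zeta)+O(h^2/\tau^2)\le7h\varepsilon/p.$$
The function $\varepsilon/p$ is increasing. So the conditional expected changes before time $t$ have total absolute value at most
$$\int_0^t7\delta(1-s)^{-8}\,ds=\varepsilon(t)-\delta.$$
Thus $X$ can cause failure only if the martingale $\sum(\Delta X-\mathbb E\,\Delta X)$ reaches absolute value $\delta$.

One action kills at most $r$ items, and hence at most $2r$ members of the family. By (2),
$$|\Delta X|\le2r\zeta+O(h/\tau)=O(L^{-169}).$$
The estimates above also give $\mathbb E|\Delta X|=O(h/\tau)$. There are at most $1/h$ steps, so the total conditional variance is $O(L^{-169}/\tau)=O(L^{-161})$.

By Freedman's inequality, the martingale reaches absolute value $\delta$ with probability at most $2\exp(-\Omega(L^{31}))$. A union bound over the $O(n^3)$ families proves the lemma. ∎

## 6. Proof of Theorem 4

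### Existence

Consider a run that does not fail. By (F3), the number of live classes at time $t$ is
$$p\,(m\pm nL^{-9}).\tag{3}$$
At the final time this is less than $\ell$. Each step kills at most one class, so there is a first time $t^*$ at which exactly $\ell$ classes are live. At that time exactly $2\ell$ points are live, and (3) gives $p\le3\tau$. Let $M_1$ be the matching selected by time $t^*$, and evaluate $p,q$ at $t^*$.

For each live vertex $v$, let $\mathcal L_v$ be the set of reserve edges through $v$ with all colours live. These lists are pairwise disjoint. By (A2) and (F2),
$$|\mathcal L_v|\ge(\rho^2/2-L^{-9})nq^k\ge\tfrac13L^{-6}nq^k.$$
Again by (F2), each vertex of $R$ lies in at most $2npq^k$ edges of $\bigcup_v\mathcal L_v$, and each colour appears on at most $2npq^{k-1}$ of them. Both bounds are at most $24\tau nq^k$.

Form a graph on $\bigcup_v\mathcal L_v$ by joining $e$ and $f$ when they lie in different lists and $\hat e\cap\hat f\ne\emptyset$. Such edges share a colour or a vertex of $R$. So the maximum degree is at most
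$$24r\tau nq^k\le48L^{-7}nq^k.$$
Haxell's theorem gives a rainbow matching $M_2$ with one edge from each list.

Each of the $2\ell$ live points is matched with one point and one class of $R$. Each of the $\ell$ live classes is matched with two points of $R$. So the set $U\subseteq R$ covered by $M_2$ has $4\ell$ points and $2\ell$ classes. By (A1), a rainbow matching $M_3$ covers exactly $A\setminus U$.

The colours of $M_1$ have been killed, those of $M_2$ are live, and those of $M_3$ lie in $C$ and were never live. Hence $M_1\cup M_2\cup M_3$ is a rainbow perfect matching of $\Gamma_0$.

### Counting

Assume $\eta\le L^{-2}$, so that $k\gamma=o(1)$. Put $s=m-\ell$.

Suppose that at time $t$ the process has not failed and exactly $j<s$ edges have been selected. By (3),
$$p=(1-j/m)(1+O(L^{-9})),\qquad q=1-\frac{j}{2m}+O(\gamma).$$
The probability that some edge is selected in the next step is the sum of $hX_d(t)/p$ over the live classes $d$. This equals $(1+o(1))h(m-j)/p$. Conditional on a selection, any specified edge is therefore chosen with probability at most
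$$\frac{1+o(1)}{n(m-j)p^2q^k}=\frac{1+o(1)}{n(m-j)\,\varphi(j/m)},\qquad \varphi(x):=(1-x)^2(1-x/2)^k.$$
This bound is uniform in the time and the history. Its product over $0\le j<s$ thus bounds the probability of any specified sequence of first $s$ selected edges. By Lemma 8, the number of sequences arising in runs without failure is at least
$$\mathrm e^{-o(n)}\,n^s\,\frac{m!}{\ell!}\prod_{j=0}^{s-1}\varphi(j/m).\tag{4}$$

The function $\varphi$ is decreasing and at most $1$ on $[0,1]$, so
$$\prod_{j=0}^{s-1}\varphi(j/m)\ge\exp\Bigl(m\int_0^1\ln\varphi(x)\,dx\Bigr)=\bigl(\mathrm e^{-2}(2/\mathrm e)^k\bigr)^m\ge\bigl(\mathrm e^{-2}(2/\mathrm e)^k\bigr)^{m_0}.$$
Also $m_0-s=O(n/L^2)$, which gives $n^s\,m!/\ell!\ge\mathrm e^{-o(n)}n^{m_0}m_0!$.

By the existence argument, every sequence arising in a run without failure extends to a rainbow perfect matching. A perfect matching has $m_0$ edges, so it contains at most $m_0!$ such sequences. Dividing (4) by $m_0!$ proves Theorem 4. ∎

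## 7. Proof of Theorem 2

The lower bound is the case $k=1$ of Theorem 1.

For the upper bound, colour the pairs by $\chi_S$. Pairs of the same colour are disjoint, and each class has exactly one pair of each of the $n$ colours. Let $Q$ be the number of starters orthogonal to $S$. Choose one of them, $T$, uniformly, and write $T_d$ for its pair of class $d$.

Independently of $T$, give the classes independent uniform times $t_d\in[0,1]$, and reveal the pairs $T_d$ in order of time. Let $N_d$ count the pairs of class $d$ that share neither a point nor a colour with a pair revealed before $T_d$. The pair $T_d$ is one of these. Applying the chain rule for entropy for each fixed order, and then averaging, gives
$$\ln Q\le\sum_d\mathbb E\ln N_d.$$

Fix $T$, $d$ and $t_d=t$. At most six pairs of class $d$ meet $T_d\cup\{1\}$. Let $e$ be any other pair of class $d$. Its points lie in two different pairs of $T\setminus\{T_d\}$. If $T$ does not use the colour of $e$, then $e$ is counted by $N_d$ with probability $(1-t)^2$. Otherwise that colour appears on a third pair of $T\setminus\{T_d\}$, and the probability is $(1-t)^3$.

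Exactly $(n-1)/2$ colours are used by $T$. Therefore
$$\mathbb E[N_d\mid T,\,t_d=t]\le\tfrac{n+1}{2}(1-t)^2+\tfrac{n-1}{2}(1-t)^3+6\le n(1-t)^2(1-t/2)+7.$$
By Jensen's inequality and monotone convergence,
$$\mathbb E\ln N_d\le\ln n+\int_0^1\ln\Bigl((1-t)^2(1-t/2)+\frac7n\Bigr)dt=\ln n+\ln2-3+o(1).$$
Summing over the $(n-1)/2$ classes proves the upper bound. ∎

## References

For background on starters, Room squares and Room cubes, see [4].

1. M. Delcourt and L. Postle, *Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings*, arXiv preprint, 2022.
2. J. H. Dinitz, *New lower bounds for the number of pairwise orthogonal symmetric Latin squares*, Congr. Numer. 23 (1979), 393–398.
3. D. A. Freedman, *On tail probabilities for martingales*, Ann. Probab. 3 (1975), 100–118.
4. J. H. Dinitz and D. R. Stinson, *Room squares and related designs*, in Contemporary Design Theory, Wiley, 1992, 137–204.
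5. S. Glock, D. Kühn, A. Lo and D. Osthus, *The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$*, arXiv:1611.06827.
6. P. E. Haxell, *A note on vertex list colouring*, Combin. Probab. Comput. 10 (2001), 345–347.
7. J. D. Horton, *Orthogonal starters in finite abelian groups*, Discrete Math. 79 (1989/90), 265–278.
8. P. Keevash, *Counting designs*, J. Eur. Math. Soc. 20 (2018), 903–927.
9. N. Linial and Z. Luria, *An upper bound on the number of Steiner triple systems*, Random Structures Algorithms 43 (2013), 399–406.
10. R. Montgomery, *Spanning trees in random graphs*, Adv. Math. 356 (2019), 106793.
11. A. Müyesser and A. Pokrovskiy, *A random Hall–Paige conjecture*, arXiv:2204.09666.
12. A. Neumaier, *On transitive commutative idempotent quasigroups*, J. Austral. Math. Soc. Ser. A 27 (1979), 411–429.
13. J. Radhakrishnan, *An entropy proof of Bregman's theorem*, J. Combin. Theory Ser. A 77 (1997), 161–164.
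14. D. R. Stinson, *Orthogonal and strong frame starters, revisited*, arXiv:2208.09276.
15. X. Wang, T. Feng, H. Liu and W. Sun, *Existence of strong starters in finite abelian groups*, arXiv:2611.35827.
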